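# Succinct dynamic rank/select without recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domingues (2026) showed that $n$ keys from a universe of size $u$ can be maintained in $\lg\binom un+O(n\log^{(k)}w)$ bits, with rank, select and updates in worst-case time $O(k+\log_w n)$ on a $w$-bit word RAM. We give a simpler proof. The keys live in one flat array, which two clean-up rules keep nearly sorted. The construction needs no recursion, no lazy splitting or merging, and no second dictionary for small universes. It also makes the query time independent of $k$.

## 1. Introduction

A dynamic *fully indexable dictionary* (FID) maintains a set $S\subseteq\{0,\dots,u-1\}$ under insertions and deletions. On both $S$ and its complement it answers $\mathrm{rank}(x)$, the number of elements at most $x$, and $\mathrm{select}(i)$, the $i$-th smallest element.

The model is that of [8]. Words have $w\ge\lg u$ bits, and the instructions are addition, subtraction, multiplication, shifts and Boolean operations. Space is the highest bit address in use [17]. The *redundancy* is the space minus $\lg\binom un$, where $n$ is the current size of $S$. Logarithms are binary, $\log^{(j)}$ is the $j$-fold logarithm, and $\log^*w$ is the least $j$ with $\log^{(j)}w<2$.

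### Previous results

Dynamic rank and select require $\Omega(\log_w n)$ time [9]. Pătraşcu and Thorup [16] matched this with $O(nw)$ bits. Kuszmaul, Liang and Zhou [13] obtained redundancy $O(nw/2^{(\log_w n)^{1/3}})$ with randomization and amortization.

For deterministic worst-case structures, Domingues [7] obtained redundancy $O(nw^\varepsilon)$. The best known result, also by Domingues [8, Theorems 1–3], is redundancy $O(n\log^{(k)}w)$ with time $O(k+\log_w n)$. For $n=w^{O(1)}$ it gives redundancy $O(n\log^{(k)}n)$ with time $O(k)$. These bounds do not count $\operatorname{polylog}w$ words of precomputed tables. I know of no other proof of them.

A separate lower bound [8, Theorem 4], extending [14] (see also [6]), shows that this trade-off is optimal for $n=w^{O(1)}$ and $\log u=\Theta(w)$. We neither use nor reprove that lower bound.

### Results

**Theorem 1.** *Fix $c\ge1$. For every $1\le k\le\log^*w$ there is a deterministic dynamic FID for $n\le w^c$ keys that at all times uses*
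$$\lg\binom un+O(n\log^{(k)}w+w)$$
*bits. In the worst case, queries take $O(1)$ time and updates take $O(k)$ time.*

The term $O(w)$ replaces the uncounted tables of [8]. It includes our $O(1)$ precomputed words, which depend only on $w$ and $c$ and can be computed in $O(w)$ time.

**Corollary 2.**

*(a) For $n\le w^c$ and $1\le k\le\log^*n$, the same times hold with redundancy $O(n\log^{(k)}n+w)$.*

*(b) For arbitrary $n$ and $1\le k\le\log^*w$, there is a deterministic dynamic FID with redundancy $O(n\log^{(k)}w+w)$, worst-case query time $O(1+\log_w n)$, and worst-case update time $O(k+\log_w n)$.*

*Proof.* (a) Apply Theorem 1 with $k'=\min(k,\log^*w)$. If $n<\sqrt w$, the redundancy is $O(w)$. Otherwise $\log^{(k')}w\le2\log^{(k)}n$.

(b) Exactly as in [8], we apply the generic cardinality reduction of the earlier paper [7, Lemma 1]. It turns a dynamic FID for $O(K)$ keys with redundancy $O(r)$, where $r=O(Kw)$, into one for any $n$. The new redundancy is $O(n+nr/K+nw/\sqrt K)$, and the worst-case time of each operation grows additively by $O(\log_w n)$. Take $K=w^2$ and $r=w^2\log^{(k)}w$. ∎

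This contains Theorems 1–3 of [8] and removes $k$ from their query times.

### What is simpler

| Task | In [8] | Here |
|---|---|---|
| Placing keys in memory | Depth-$k$ recursion of superblocks, blocks and buffers | One array and two clean-up rules |
| Rebalancing | Lazy splits and merges | At most one key changes group |
| Rank | A second dictionary with separators, miniblocks and embedded rank indices | One bit string per group |
| Saving $n\lg n$ bits | Dynamic Elias–Fano header with a lazily changed parameter | The same bit string |
| Select on the complement | Both dictionaries adapted to partial-sum indices | One more sum in a B-tree |

We cut each key into a short *head* and a *tail*. The heads of many consecutive keys can be re-encoded from scratch in constant time. The difficulty lies in the tails: they must fill an array without gaps, in an order that is cheap to describe, and an update may move only $O(k)$ of them.

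We colour the keys so that each colour class is laid out in sorted order, and pay $O(\log(a+2))$ bits for a key of colour $a$. One rule keeps large colours rare, and changes only where tails *should* be. A second rule moves them there, one swap at a time.

The proof of Theorem 1 uses no result of [7] or [8]. Besides B-trees and Patricia tries, it uses constant-time $\mathrm{msb}$ (most significant set bit) [10], threshold circuits for arithmetic [5], and Chebyshev's bound $\pi(x)=\Omega(x/\log x)$.

**Borrowed ideas.** Paying for search information with the bits of a repeated prefix is the idea of [8]. Describing a permutation by two strings of colours is from [2]. Merging sorted classes resembles the logarithmic method [4], here at the iterated-logarithm scales of [3, 14]. The first step of complement select is from [12]. Blind trie search is from [1], allocation by size classes is from [15], and the multiplication tricks follow [10].

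## 2. Conventions and three tools

Let $P=\Theta(w^\varepsilon)$ be a power of two, for a small constant $\varepsilon>0$, and let $B=P^2$. We assume that $w$ exceeds a suitable constant, since otherwise $u=O(1)$. A number is *short* if it has $O(\log w)$ bits.

The following tools do not involve $k$. They take the place of the rank index, partial sums and memory management that [8] imports from [7]. We prove them in Section 6.

**Lemma 3 (circuits).** *A constant-depth threshold circuit of size $O(w^{1/3})$ can be evaluated in $O(1)$ time using $O(1)$ precomputed words.*

Comparison, counting, iterated addition and sorting have constant-depth threshold circuits of polynomial size [5]. So do shifts, maxima and indexing. These operations can be applied to all entries, or all pairs of entries, of a list in parallel. This gives prefix sums, and hence filtering, cutting and concatenation, where output positions are prefix sums.

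Call a computation *local* if it is a fixed composition of such steps on $P^{O(1)}$ bits. We use finitely many local computations, with exponents independent of $\varepsilon$. We fix $\varepsilon$ so small that $P^6\le w$ and each of their circuits can be built in time $O(w^{1/3})$. Then **every local computation takes $O(1)$ time**.

For example, a list of $O(B)$ short numbers $a_i\ge0$ can be stored in $O(\sum_i\log(a_i+2))$ bits. Concatenate their binary representations and add a mask marking where each begins. We call this a *compact list*. Encoding and decoding it are local.

**Lemma 4 (blind search).** *Let $y_1<\dots<y_d$ be words, where $d\le B$. Given a word $x$ and the list of numbers $\mathrm{msb}(y_{i-1}\oplus y_i)$, we can count the $y_i$ smaller than $x$ in $O(1)$ time, reading only one $y_i$.*

A *record* is a string of at most $P^3$ bits, identified by a short *name*.

**Lemma 5 (memory).** *An array of $n$ cells of $\tau\le w$ bits and $\rho$ records of total length $M$ can be kept in $n\tau+M+O(\rho P+w)$ bits. In $O(1)$ worst-case time we can:*

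- *read or write a cell, append a cell, or remove the last cell;*
- *create, read, replace or delete a record;*
- *find the least used, or the least unused, name with a given prefix.*

Names of different kinds of records have different prefixes. A record with several parts begins with their lengths.

## 3. Groups

Let $N$ be the least power of two greater than $w^c$, and put
$$h=\min(\lceil\lg u\rceil,\,5\lg N),\qquad \tau=\lceil\lg u\rceil-h.$$
The *head* of a key is its top $h$ bits. Its *tail* is the remaining $\tau$ bits.

Partition the sorted set $S$ into nonempty *groups* of at most $B$ consecutive keys. Each group has a permanent short name. A group is *full* if it has $B$ keys. We maintain one invariant: **of any two adjacent groups, at least one is full.** The number $G$ of groups therefore satisfies
$$G\le 2n/B+1.\tag{1}$$

- **Insertion.** Add the key to the group of its successor, or to the last group if it has no successor. (If $S$ is empty, create a group.) If the group now has $B+1$ keys, move its largest key to the next group, provided that group exists and is not full. Otherwise move that key to a new group placed directly after.
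- **Deletion.** Remove the key. If its group was full and has a non-full neighbour, move that neighbour's nearest key into the group. Discard any empty group.

Both rules preserve the invariant. Indeed, a new or newly non-full group has only full neighbours, and so does a discarded group.

Thus an update consists of at most three *edits*, each adding a key to a group or removing a key from a group.

## 4. The tails

**Proposition 6.** *The tails can be kept in exactly $n$ cells, together with $O(n/P+k)$ records of total length $O(n\log^{(k)}w+w)$. The $i$-th tail of a given group can be read in $O(1)$ time, and each update takes $O(k)$ time.*

Each key has a *slot* within its group. The slot determines its *home*, the place in the array where its tail should be. Its *cell* is where the tail actually is. We first describe how these change, and then how they are stored.

### 4.1 Slots and colours

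The $m$ keys of a group occupy the slots $0,\dots,m-1$. Each key also has a *colour* in $\{0,\dots,B\}$, subject to the following invariant.

> Within a group, the keys of any one colour occupy their slots in sorted order.

An added key takes slot $m$ and a colour not otherwise used in its group. When a key is removed, the key in the last slot, if it is a different key, takes the vacated slot and an otherwise unused colour. Both edits preserve the invariant.

For $0\le j\le k$, let $L_j$ be the least power of two that is at least $(\log^{(j)}w)^2$. In particular $L_0\ge w^2>B$. For $j\ge1$, call a key *$j$-dirty* if its colour is at least $L_j$. Let $D_j$ be the number of $j$-dirty keys. An edit increases $D_j$ by at most one.

> **Sort$(j)$.** Find a group with at least $B/L_j$ keys that are $j$-dirty, and fail if there is none. Let $a$ be the colour in $\{0,\dots,L_j-1\}$ that is least frequent in this group. Give colour $a$ to exactly $B/L_j$ of its $j$-dirty keys. Then redistribute the slots of its keys of colour $a$ among them in sorted order.

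A successful call preserves the invariant and decreases $D_j$ by $B/L_j$. It increases no $D_i$, because colours only decrease. At most $B/L_j$ keys had colour $a$ beforehand, so at most $2B/L_j$ keys change slot. No tail is moved.

### 4.2 Homes and cells

A group of $m$ keys holds a list of $\lceil m/P\rceil$ *pages* $p_0,p_1,\dots$. Its key in slot $s$ has home
$$P\cdot p_{\lfloor s/P\rfloor}+(s\bmod P).$$
The pages of all groups together are the distinct numbers $0,\dots,Q-1$. Hence homes are distinct and smaller than $PQ$, and
$$PQ\le n+PG.\tag{2}$$
A group that needs another page takes the number $Q$. When a group releases a page $p\ne Q-1$, page $Q-1$ is renumbered $p$.

The tails always fill the cells $0,\dots,n-1$. An added tail is appended, and a removed tail is overwritten by the last one. A key is *away* if its cell differs from its home. Let $A$ be the number of away keys.

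Renumbering a page never increases $A$. When page $p$ is released, the $n$ remaining keys fit in the other $Q-1$ pages, so $n\le P(Q-1)$. Every home in page $Q-1$ is therefore at least $n$, and all keys of that page were already away.

Consequently **an edit increases $A$ by at most two**. An addition introduces one key. A removal changes the slot of at most one remaining key and the cell of at most one.

> **Settle.** Find an away key whose home is less than $n$, and fail if there is none. Swap its tail with the tail in its home cell.

The displaced key was also away, since homes are distinct. A successful call therefore decreases $A$.

### 4.3 The schedule

Divide the updates into *rounds* of $B$ updates.

- In each round, call Sort$(j)$ exactly $5L_j$ times for each $j=1,\dots,k$. These are $O(k\log^2w)\le B$ calls, so we make at most one after each update.
- After each update, call Settle $17k$ times.

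**Lemma 7.** *At all times, $D_j\le 2n/L_j+O(B)$ and $A\le 2n/P+O(kB)$.*

*Proof.* First let $X=D_j-2n/L_j$ and $\Delta=5B$. During a round, edits add at most $3B$ to $X$, and changes of $n$ add at most $2B$. So the increases total at most $\Delta$. If every call to Sort$(j)$ succeeds, these calls subtract $\Delta$. If one fails, then at that moment $D_j\le GB/L_j$, so $X\le B$ by (1).

Next let $X=A-2n/P$ and $\Delta=17kB$. During a round, edits add at most $6B$, changes of $n$ add at most $B$, and Sort adds at most $\sum_j5L_j\cdot2B/L_j=10kB$. Again the increases total at most $\Delta$. If every call to Settle succeeds, these calls subtract at least $\Delta$. If one fails, all away keys have homes in $[n,PQ)$. Then $A\le PG$ by (2), so $X\le B$ by (1).

In both cases, each round either leaves $X$ no larger or contains a moment when $X\le B$. Initially $X=0$. By induction, $X\le B+\Delta$ at the end of every round, and so $X\le B+2\Delta$ always. ∎

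### 4.4 Proof of Proposition 6

We keep three kinds of records.

1. **Layouts.** Each group has a record with four compact lists: its colours in key order, its colours in slot order, its pages, and the value $\text{cell}\oplus\text{home}$ for each key.
2. **Owners.** Each page has a record naming its group. Each aligned block of $P$ cells has a compact list of the names of the groups whose tails it holds. Every name after the first is XORed with the preceding name.
3. **Flags.** There is an empty record named $(j,g)$ whenever group $g$ has at least $B/L_j$ keys that are $j$-dirty. There is an empty record named $(0,a,g)$ whenever $a$ is the least home of an away key in $g$.

*Time.* The layout record gives the cell of every key, because the $i$-th key of a colour occupies the $i$-th slot of that colour. Decoding a record, applying any change described above, and re-encoding are local.

Owner records identify the group affected when a tail is displaced or a page is renumbered. A search for the least used flag name with prefix $j$ or $0$ finds the work for Sort$(j)$ or Settle, or shows that the call fails.

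An edit or a call to Sort rewrites $O(1)$ layout and owner records and $O(k)$ flags. Settle changes no colours, so it rewrites $O(1)$ records in all. An update therefore takes $O(k)$ time.

*Space.* There are $O(n/P+kG+1)=O(n/P+k)$ records, each of $O(B\log w)\le P^3$ bits.

Keys at home in the same block belong to the same page, and hence to the same group. So the owner lists have at most $2A+\lceil n/P\rceil$ nonzero entries. By Lemma 7, everything except the colours takes $O(n+(Q+A)\log w)=O(n+w)$ bits.

A key with colour in $[L_j,L_{j-1})$ is $j$-dirty, and its colour takes $O(\log L_{j-1})=O(\log^{(j)}w)$ bits. A colour below $L_k$ takes $O(\log^{(k)}w)$ bits. By Lemma 7, all colours together take
$$O\Big(n\log^{(k)}w+\sum_{j=1}^kD_j\log^{(j)}w\Big)
=O\Big(n\log^{(k)}w+n\sum_{j=1}^k\frac1{\log^{(j)}w}+kB\log w\Big)$$
bits. Read from $j=k$ downwards, the denominators are at least $1,2,4,16,\dots$. The total is therefore $O(n\log^{(k)}w+w)$. ∎

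## 5. The heads, and the proof of Theorem 1

Write $S=\{x_1<\dots<x_n\}$ and $x_0=-1$. The *summary* of $x_i$ consists of three short numbers: its head $H_i$,
$$\beta_i=\mathrm{msb}(x_{i-1}\oplus x_i)\quad(\text{with }\beta_1=0),\qquad
\gamma_i=\min(x_i-x_{i-1}-1,\;N).$$

**Proposition 8.** *The summaries of each group can be encoded in one record, with local encoding and decoding. For $n\ge1$, these head records have total length at most $n(h-\lceil\lg n\rceil)+O(n+\log w)$.*

*Proof.* Store the group's first summary explicitly. For each later key let $\delta_i=H_i-H_{i-1}$, and store one bit saying which of two cases holds.

- If $\tau>0$ and $\delta_i\le N$, store $\delta_i,\beta_i,\gamma_i$ in a field of $4\lg N$ bits. They fit because each is at most $N$.
- Otherwise $\beta_i=\tau+\mathrm{msb}(H_{i-1}\oplus H_i)$ and $\gamma_i=\min(\delta_i-1,N)$, so $\delta_i$ suffices. Store it in the Golomb–Rice code [11]: its low $b$ bits in binary, and $\lfloor\delta_i/2^b\rfloor$ in unary.

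Keep the case bits, the explicit fields, the binary parts and the unary parts as four separate strings. Whenever the record is written, choose and store the $b\in\{0,\dots,h\}$ that makes it shortest. The record then has $O(B\log w)$ bits. Comparing the lengths for all $b$ is local. So are encoding and decoding, since positions and heads are prefix sums.

To bound the total length, we may suppose that every group uses $b^*=h-\lceil\lg n\rceil\ge0$. If $\tau>0$, then $b^*\ge4\lg N$. So in either case a key that is not first in its group takes at most $b^*+2+\delta_i/2^{b^*}$ bits. Finally,
$$\sum_i\delta_i/2^{b^*}\le2^{h-b^*}\le2n,$$
and the first summaries and headers take $O(G\log w)=O(n+\log w)$ bits. ∎

**The tree.** Make the groups the leaves of a B-tree whose inner nodes have between $B/2$ and $B$ children, except that the root may have fewer. Its height is $O(1)$, since $n\le w^c$.

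Each inner node is a record. For each child it lists the child's name, the number of keys below it, the sum of their $\gamma_i$, and the maximum of their $\beta_i$. This adds $O(G)$ records of total length $O(G\log w)$. Searching the prefix sums in a node, splitting a node and merging two nodes are local.

**Select.** Descend by the key counts. Read the head from the head record and the tail by Proposition 6. In the same way, we can compute or search the prefix sums of the $\gamma_i$ in $O(1)$ time.

**Rank.** At an inner node, let $y_i$ be the largest key below child $i$. For sorted keys,
$$\mathrm{msb}(x_a\oplus x_b)=\max_{a<l\le b}\beta_l\qquad(1\le a<b\le n).$$
So for $i\ge2$ the maximum stored for child $i$ is $\mathrm{msb}(y_{i-1}\oplus y_i)$. Any $y_i$ can be read with one select, since the counts along the path give its rank.

Lemma 4 therefore finds the first child with $y_i\ge x$. We descend to it, or to the last child if there is none. At the group, Lemma 4 applies to its keys. This counts the keys smaller than $x$, and one more select tests whether $x\in S$. Rank in the complement is $x+1-\mathrm{rank}(x)$.

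**Select in the complement.** There are $z_i=x_i-i+1$ non-members below $x_i$. So the $j$-th non-member is $j-1+i^*$, where $i^*$ is the number of $i\ge1$ with $z_i<j$.

Let $r=\mathrm{rank}(j-1)$. For $1\le i\le r$ we have $z_i\le x_i<j$. If $r=n$ or $z_{r+1}\ge j$, then $i^*=r$.

Otherwise put $d=j-z_{r+1}$. Since $x_{r+1}\ge j$, we have $1\le d\le r<N$. For $i>r$,
$$z_i<j\iff\sum_{l=r+2}^{i}(x_l-x_{l-1}-1)<d\iff\sum_{l=r+2}^{i}\gamma_l<d,$$
because capping terms at $N>d$ does not affect the comparison. One prefix sum and one prefix-sum search now give $i^*$.

**Updates.** Use queries to locate the key and read its neighbours. Only its own summary and that of its successor change. Perform the edits of Section 3 and rewrite the $O(1)$ affected head records. Recompute their ancestors, splitting or merging nodes as in any B-tree. Then make the calls of Section 4.3, which touch neither the head records nor the tree. The total time is $O(k)$.

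**Space.** There are $\rho=O(n/P+k)$ records, so the overhead in Lemma 5 is $O(n+w)$. By Propositions 6 and 8, the total space for $n\ge1$ is at most
$$n\tau+n(h-\lceil\lg n\rceil)+O(n\log^{(k)}w+w).$$
The first two terms sum to
$$n(\lceil\lg u\rceil-\lceil\lg n\rceil)\le n\lg(u/n)+n\le\lg\binom un+n.$$
The empty structure takes $O(w)$ bits. This proves Theorem 1. ∎

## 6. Proofs of the tools

Addition, multiplication and shifts on $O(w)$-bit numbers take constant time. So does division by a fixed number, using a precomputed reciprocal.

We use one standard trick. Let $v_0,\dots,v_{m-1}$ be bits, and let $\sigma>m$ with $m\sigma=O(w)$. Put $\mu=\sum_{j<m}2^{j(\sigma-1)}$.

- **Spreading.** In $\mu\sum_iv_i2^i$, the exponents $i+j(\sigma-1)$ are distinct, and bit $i\sigma$ equals $v_i$.
- **Packing.** In $\mu\sum_iv_i2^{i\sigma}$, the exponents $i+(i+j)(\sigma-1)$ are distinct, and bit $(m-1)(\sigma-1)+i$ equals $v_i$.

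So a multiplication, a mask and a shift convert between consecutive bits and bits spaced $\sigma$ apart.

### Proof of Lemma 3

Arrange the circuit in $O(1)$ layers of $m=O(w^{1/3})$ gates, numbered from $0$, each reading only the previous layer. Gate $g$ tests whether at least $\theta_g\le m+1$ of its inputs are $1$, and may negate the answer.

Let $z=2^{m+1}$. Spread the input of a layer to $\sum_iv_iz^i$ and multiply by the constant
$$\sum_g\ \sum_{i\text{ feeds }g}z^{2mg+m-i}.$$
Every coefficient of the product is at most $m<z/2$, so there are no carries. The coefficient of $z^{2mg+m}$ is the number of ones entering $g$.

Add $z/2-\theta_g$ to this digit, for all $g$ at once. Its top bit is then the outcome of the test. Mask and pack these bits, and XOR with the mask of negated gates. All numbers have $O(m^3)=O(w)$ bits. ∎

### Proof of Lemma 4

In this proof let $\beta_i=\mathrm{msb}(y_{i-1}\oplus y_i)$.

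*Step 1: extract the bits of $x$ at positions $\beta_2,\dots,\beta_d$.* Let $t=B^4$. Regard $x$ as having $\lambda$ bits, where $\lambda$ is a power of two, initially less than $2w$. If $\lambda\le2t^2$, the task is local. Otherwise we shorten $x$ as follows.

Write $x$ as $t$ digits in base $z=2^{\lambda/t}$. Let $I$ be the set of indices of digits that contain a wanted bit. The product of the pairwise differences in $I$ has at most $B^2\lg t$ prime factors. By Chebyshev's bound there are more primes than that below $B^3$. So the elements of $I$ are distinct modulo some $q\le B^3$.

Finding $q$ is local: try all candidates in parallel, with remainders of $O(\log B)$-bit numbers tabulated in the circuit. It is also local to form the indicator vectors of $I$ and of the multiples of $q$ in $[0,2t)$. Since $\lambda/t>2t$, we can spread these to
$$U=\sum_{a\in I}z^a,\qquad V=\sum_{0\le jq<2t}z^{jq}.$$

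In the product $\big(x\wedge((z-1)U)\big)\cdot V$, no two digits collide. Each wanted digit $a$ appears at the position in $[t,t+q)$ that is congruent to $a$ modulo $q$. Replace $x$ by these $q$ digits, and update the wanted positions locally. This divides $\lambda$ by $B$, so $O(1)$ repetitions suffice.

*Step 2: search the Patricia trie of the $y_i$.* Its inner nodes correspond to $i=2,\dots,d$, and node $i$ tests bit $\beta_i$. Leaf $a$ lies in the right subtree of node $i$ exactly when $i\le a$ and $\beta_i=\max(\beta_i,\dots,\beta_a)$. It lies in the left subtree exactly when $i>a$ and $\beta_i=\max(\beta_{a+1},\dots,\beta_i)$.

Checking all pairs $(a,i)$ in parallel, we find locally the leaf $a$ reached by following the bits of $x$. As always in a Patricia trie, no key shares a longer prefix with $x$ than $y_a$ does.

Read $y_a$. If $x=y_a$, return $a-1$. Otherwise let $p=\mathrm{msb}(x\oplus y_a)$. The keys that agree with $y_a$ in all positions at least $p$ form the maximal interval around $a$ whose internal values $\beta_i$ are less than $p$. Finding this interval is local. Every other key differs from both $x$ and $y_a$ above position $p$. So $x$ lies immediately before the interval if $x<y_a$, and immediately after it otherwise. ∎

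### Proof of Lemma 5

For $P\le Z\le w$, a *$Z$-trie* is an ordinary multi-level page table mapping short addresses to $Z$-bit blocks. Its leaves are the blocks. An inner node is a block of $\Theta(Z/\log w)$ child pointers, the fan-out being a power of two, so the depth is $O(1)$. Empty subtrees are omitted.

Tag each node with its path from the root. We can then find its parent, and so relocate the node, in $O(1)$ time. Keep the nodes contiguous by moving the last node into any freed place.

With $m$ blocks, the trie takes $O((m+1)Z)$ bits. If the addresses in use form at most $a$ intervals, it has only $O(m\log w/Z+a)$ inner nodes. A $Z$-trie can therefore hold $a$ resizable bit arrays of total length $T$ in
$$T+O(T\log w/Z+aZ)\tag{3}$$
bits. Accessing, appending or removing $O(Z)$ bits takes $O(1)$ time. We use three such tries.

1. A $P^3$-trie holds, for each length $\ell\le P^3$, an array of the records of length $\ell$, each tagged with its name. A deleted record is overwritten by the last one in its array. By (3) and $M\le\rho P^3$, this takes $M+O(\rho\log w+P^6)$ bits.
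2. A $P$-trie maps each name to the length and array index of its record, in $O((\rho+1)P)$ bits. Each child pointer carries a bit saying whether all names below it are used. Both name searches are then root-to-leaf walks with a local step at each node.
3. The first two tries are themselves resizable bit arrays. A $w$-trie holds both, which by (3) adds $O(\rho+w)$ bits. Its nodes occupy consecutive places of a fixed grid, starting with the first place beyond the cell array. When the cell array grows into a place or vacates one, we relocate one node from one end of this region to the other.

The total is $n\tau+M+O(\rho P+w)$ bits. ∎
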